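\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tf}{\mathrm{tf}}

\begin{document}

\title{A short proof that the K-theory of a smooth algebraic stack is a $\lambda$-ring}
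\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshua and Pelaez proved that the higher K-groups of a smooth algebraic stack, with
supports in a closed substack, are pre-$\lambda$-algebras over its Grothendieck ring,
and are $\lambda$-algebras if the stack has the resolution property. We give a short
proof, which does not need the resolution property. The K-theory space of a smooth
stack $X$ is the realization of the spaces of connective perfect complexes on
$X\times\Delta^\bullet$, with no group completion. Derived exterior powers therefore
act on it directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction.}

Adams operations and absolute cohomology are built from $\lambda$-operations on higher
K-theory. These are hard to construct because K-theory is defined by means of exact
sequences, which exterior powers do not preserve. For smooth algebraic stacks the
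construction was carried out by Joshua and Pelaez \cite{JP}. The purpose of this paper
is to reprove their main theorem using a model of the K-theory space in which exact
sequences do not appear. We first fix the terminology.

\begin{definition}\label{def:lambda}
A \emph{pre-$\lambda$-ring} is a commutative unital ring $R$ with maps
$\lambda^k\colon R\to R$, $k\ge0$, such that $\lambda^0x=1$, $\lambda^1x=x$ and
\begin{equation}\label{eq:sum}
\lambda^k(x+y)=\sum_{i+j=k}\lambda^ix\cdot\lambda^jy .
\end{equation}
It is a \emph{$\lambda$-ring} if moreover $\lambda^k1=0$ for $k>1$ and, for $k,l\geq1$,
\begin{align}
\lambda^k(xy)&=P_k(\lambda^1x,\dots,\lambda^kx;\lambda^1y,\dots,\lambda^ky),\label{eq:prod}\\
\lambda^k(\lambda^lx)&=P_{k,l}(\lambda^1x,\dots,\lambda^{kl}x).\label{eq:comp}
\end{align}
Here $P_k$ and $P_{k,l}$ express the coefficients of $t^k$ in
$\prod_{i,j}(1+\xi_i\eta_jt)$ and in
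$\prod_{i_1<\dots<i_l}(1+\xi_{i_1}\cdots\xi_{i_l}t)$ in terms of the elementary
symmetric functions $e_i(\xi)$, $e_j(\eta)$.

Let $I$ be a commutative $R$-algebra, not necessarily unital, with maps
$\lambda^k\colon I\to I$ for $k\ge1$. It is a \emph{pre-$\lambda$-algebra}
(a \emph{$\lambda$-algebra}) over $R$ if the formulas
\begin{equation}\label{eq:alg}
(r,s)(r',s')=(rr',\,rs'+r's+ss'),\qquad
\lambda^k(r,s)=\Bigl(\lambda^kr,\ \sum_{i<k}\lambda^ir\cdot\lambda^{k-i}s\Bigr)
\end{equation}
make $R\oplus I$ a pre-$\lambda$-ring (a $\lambda$-ring).
\end{definition}

We write $K(X)$ for the K-theory space of perfect complexes on a stack $X$, and
$K_Z(X)$ for that of perfect complexes supported on a closed substack $Z$. A complex is
\emph{connective} if its cohomology sheaves vanish in positive degrees, and
$L\Lambda^k$ is the derived exterior power of Dold and Puppe.

\begin{theorem}\label{mainthm}
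Let $X$ be a smooth algebraic stack of finite type over a regular Noetherian scheme
$S$, and let $Z\subseteq X$ be a closed substack.
\begin{enumerate}[\rm(i)]
\item The ring $\pi_0K(X)$ is a pre-$\lambda$-ring, with
$\lambda^k[E]=[L\Lambda^kE]$ for every connective perfect complex $E$.
\item For every $n\ge0$, the $\pi_0K(X)$-module $\pi_nK_Z(X)$ is a
pre-$\lambda$-algebra over $\pi_0K(X)$. For $n=0$ its product and operations are
induced by $\otimes$ and $L\Lambda^k$. For $n>0$ its product is zero and its
operations are homomorphisms. If $f\colon\tilde X\to X$ is a map of smooth stacks and
$\tilde Z=\tilde X\times_XZ$, then $f^*\colon\pi_0K(X)\to\pi_0K(\tilde X)$ is a map of
pre-$\lambda$-rings and $f^*\colon\pi_nK_Z(X)\to\pi_nK_{\tilde Z}(\tilde X)$ is a map
of pre-$\lambda$-algebras over $\pi_0K(X)$.
\item The ring $\pi_0K(X)$ is a $\lambda$-ring, and every $\pi_nK_Z(X)$ is a
$\lambda$-algebra over it.
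\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{JP}, except that (iii) is proved there only when every
coherent sheaf on $X$ is a quotient of a vector bundle. We treat K-theory without
supports in sections 4 and 5, and deduce the full statement in section 6.
\end{remark}

The proof rests on one observation. Any map $\phi\colon E\to E'$ of complexes is joined
to the zero map by the family $t\phi$ over the affine line, so the cone of $\phi$
deforms to $E'\oplus E[1]$. Let $M(X)$ be the realization of the spaces of connective
perfect complexes on $X\times\Delta^\bullet$. In $M(X)$ the deformation provides
additive inverses and splits every exact sequence. Together with homotopy invariance,
this gives $M(X)\simeq K(X)$. Now every natural construction on connective perfect
complexes acts on $M(X)$, whether or not it is additive. The sum formula
\eqref{eq:sum} is just the decomposition of $\Lambda^k(V\oplus W)$. The same
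deformation shows that the action of a polynomial functor depends only on its class in
a Grothendieck group, which gives \eqref{eq:comp}, and \eqref{eq:prod} follows
formally. Finally, $\pi_nK_Z(X)$ is an ideal in the K-theory of the smooth stack
obtained from $X$ by doubling $Z$.

\medskip
We next compare this with earlier work. The proof in \cite{JP} follows Grayson
\cite{Gr89}. It develops a relative G-construction with its additivity theorem, and
verifies Grayson's five axioms for exterior powers of filtered complexes. It then
passes to relative Grothendieck groups of $(X\times\Delta^n,X\times\partial\Delta^n)$,
and finishes with the two-variable functors of \cite{GS} and the splitting principle.

A second approach, due to Harris, K\"ock and Taelman \cite{HKT}, uses Grayson's
presentation of higher K-groups by binary multicomplexes. It was extended to
equivariant K-theory in \cite{KZ} and to relative K-theory in \cite{KT}. These papers
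concern exact categories of vector bundles.

The most economical construction that we know for perfect complexes comes from the
theorem of Barwick, Glasman, Mathew and Nikolaus \cite{BGMN} that K-theory is
functorial in polynomial functors of stable $\infty$-categories. It requires extending
exterior powers to nonconnective complexes by Goodwillie calculus, extending polynomial
maps over group completions, and the universal property of K-theory. The identities
\eqref{eq:prod} and \eqref{eq:comp} then need a further argument. In return, neither
this approach nor the second needs regularity, which ours does.

The present proof has the following features.

\smallskip\noindent
$\bullet$ None of the constructions just listed is used. They are replaced by
Lemma \ref{lem:cone} and Theorem \ref{thm:model}, whose proofs take about a page.

\smallskip\noindent
$\bullet$ Exterior powers are applied only to simplicial projective modules, never to
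filtered, binary or nonconnective complexes.

\smallskip\noindent
$\bullet$ The only facts needed about the K-theory of smooth stacks are homotopy
invariance and localization, which are also inputs to \cite{JP}. The one fact needed
from representation theory is proved in the appendix.

\medskip
Several of the ideas have earlier sources. Theorem \ref{thm:model} is a version for
stacks of an argument of Blanc \cite[Section 4]{Bl}, who used $\A^1$-homotopies to
identify the connective semi-topological K-theory of a complex dg-category with the
realization of its stack of perfect modules. Grayson \cite{Gr95} had already deformed
exact sequences to split ones over $\A^1$. Riou \cite{Ri} used $\A^1$-homotopy theory,
through Grassmannians, to construct operations for regular schemes. The deduction of
\eqref{eq:comp} from the Grothendieck group of polynomial functors follows \cite{GS}
and \cite[Section 8]{HKT}, and the computation of that group goes back to Serre
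\cite{Ser}. That \eqref{eq:prod} is redundant is an observation of K\"ock and Turner
\cite{KT}. The doubling in section 6 imitates the classical double of a ring along an
ideal. Our contribution is to use the model $M(X)$ to construct the operations and to
prove their identities.

\medskip
The paper is arranged as follows. Section 2 collects the standard facts that we quote.
Section 3 proves that $M(X)\simeq K(X)$. Section 4 constructs the operations, section 5
proves the $\lambda$-ring identities, and section 6 introduces supports.

\medskip
{\bf Notation.} As in \cite{JP}, stacks are Artin stacks finitely presented over $S$.
Limits and colimits of spaces and $\infty$-categories are homotopy limits and colimits.
We write $\mathcal D^\simeq$ for the space of objects and equivalences of an
$\infty$-category $\mathcal D$, $\Sigma$ for the shift $[1]$, and $[T,T']$ for the set
of unbased homotopy classes of maps. A \emph{presheaf} is a presheaf of spaces on
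smooth stacks.

\section{\bf K-theory and derived functors on algebraic stacks: a quick review}

\subsection{K-theory}
Let $\Perf(X)=\lim_{\Spec A\to X}\Perf(A)$ be the stable $\infty$-category of perfect
complexes on $X$. Let $\Perf_Z(X)$ and $\C(X)$ be the full subcategories of complexes
that are acyclic off $Z$ and of connective complexes. Then
$\C(X)=\lim_{\Spec A\to X}\C(A)$. The $\infty$-category $\C(X)$ is pointed and has
finite colimits, and pull-backs preserve them.

For any $\mathcal D$ that is pointed and has finite colimits, Waldhausen's
$S_q\mathcal D$ is equivalent to the $\infty$-category of strings
$E_1\to\dots\to E_q$ in $\mathcal D$, and
$K(\mathcal D)=\Omega|(S_\bullet\mathcal D)^\simeq|$. We have $K(X)=K(\Perf(X))$ and
$K_Z(X)=K(\Perf_Z(X))$. These agree with the spaces defined in \cite{JP} by complexes
on the lisse-\'etale site: see \cite[Section 1]{HR} for the comparison of categories
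and \cite[Section 7]{BGT} for the comparison of K-theories.

\begin{theorem}[{\cite[Sections 2 and 5]{J}; see also \cite[Section 3]{Kh}}]\label{thm:input}
Let $X$ be a smooth stack and $Z$ a closed substack.
\begin{enumerate}[\rm(i)]
\item The pull-back $K(X)\to K(X\times\A^1)$ is an equivalence.
\item The sequence $K_Z(X)\to K(X)\to K(X-Z)$ is a fibre sequence.
\end{enumerate}
\end{theorem}

These are the homotopy and localization theorems for G-theory, combined with the
equivalence $K_Z(X)\simeq G(Z)$ for smooth $X$. We use smoothness nowhere else.

\begin{lemma}\label{lem:conn}
The inclusion induces an equivalence $K(\C(X))\to K(X)$.
\end{lemma}

\begin{proof}
Since $X$ is quasi-compact, $\Perf(X)$ is the increasing union of the subcategories
$\Sigma^{-m}\C(X)$. Each inclusion in this chain is equivalent to
$\Sigma\colon\C(X)\to\C(X)$, which induces $-1$ on K-theory by additivity
\cite[1.6.2]{Wald}. K-theory commutes with filtered colimits.
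\end{proof}

\subsection{Derived functors}\label{sec:derived}
Let $\bP(A)$ be the category of finitely generated projective modules over a
commutative ring $A$. Let $s\bP(A)$ be the category of simplicial objects of $\bP(A)$
whose normalized complex is bounded. By the Dold--Kan correspondence and
\cite[1.3.4.5]{HA}, $\C(A)$ is the localization of $s\bP(A)$ at the homotopy
equivalences, naturally in $A$.

Let $F$ be a family of functors $\bP(A)^r\to\bP(A)$, one for each $A$, that commutes
coherently with extension of scalars and has finite degree in the sense of Eilenberg
and Mac Lane. Examples are $\oplus$, $\otimes$ and $\Lambda^k$. Apply $F$ degreewise
to simplicial modules. This preserves simplicial homotopies, as any functor does, and
it preserves boundedness \cite[4.23]{DP}. Localizing, and then taking the limit over
$\Spec A\to X$, we obtain functors
\[
LF\colon\C(X)^r\to\C(X),
\]
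natural in $X$. Because they are defined degreewise, they have the following properties.

\begin{itemize}
\item[(D1)] The assignment $F\mapsto LF$ respects composition and natural
isomorphisms. It takes $\oplus$ to the direct sum and, by the Eilenberg--Zilber
theorem, $\otimes$ to the derived tensor product.
\item[(D2)] An exact sequence $0\to F'\to F\to F''\to0$ of such families gives a
cofibre sequence $LF'\to LF\to LF''$, natural in $X$.
\end{itemize}

\section{\bf A model for the K-theory space without group completion}

Let $\Delta^n=\Spec\Z[t_0,\dots,t_n]/(\sum t_i-1)\cong\A^n$. For a presheaf $P$, put
\[
\Sing P(X)=\bigl|[n]\mapsto P(X\times\Delta^n)\bigr| .
\]
The functor $\Sing$ commutes with finite products. The natural map $P\to\Sing P$ is an
equivalence if $P$ is $\A^1$-invariant.

An \emph{$\A^1$-homotopy} between $f_0,f_1\colon P\to Q$ is a natural map
$h\colon P(X)\to Q(X\times\A^1)$ that restricts to $f_0$ and $f_1$ at $t=0$ and $t=1$.
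It makes $\Sing f_0$ and $\Sing f_1$ homotopic. Indeed, each order-preserving
$\alpha\colon[n]\to[1]$ gives a map $\Delta^n\to\Delta^1=\A^1$, and the composites
\[
P(X\times\Delta^n)\xrightarrow{\ h\ }Q(X\times\Delta^n\times\A^1)
\xrightarrow{(\id,\alpha)^*}Q(X\times\Delta^n)
\]
form a simplicial homotopy.

\begin{definition}
We put $M=\Sing(\C^\simeq)$, so that $M(X)=|\C(X\times\Delta^\bullet)^\simeq|$.
\end{definition}

Direct sum makes $M(X)$ a homotopy associative and commutative H-space, which we write
additively.

\begin{lemma}\label{lem:cone}
Let $X$ be a smooth stack.
\begin{enumerate}[\rm(i)]
\item The map $\Sigma\colon M(X)\to M(X)$ is a homotopy inverse for the addition.
Hence $[T,M(X)]$ is an abelian group for every space $T$.
\item Let $P$ be a presheaf, and let $a\to b\to c$ be a cofibre sequence in $\C$ that
depends naturally on a section of $P$. Then $b=a+c$ in the group $[\Sing P(X),M(X)]$.
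\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (ii), let $\phi\colon a\to b$ be the first map. Pull it back to
$X\times\A^1$ and form the cofibre of $t\phi$. This is $c$ at $t=1$ and
$b\oplus\Sigma a$ at $t=0$. Therefore
\[
c=b+\Sigma a\qquad\text{in the monoid }[\Sing P(X),M(X)].
\]
For $P=\C^\simeq$ and the sequence $E\xrightarrow{\id}E\to0$, this says
$0=\id+\Sigma$, which is (i). The displayed formula now reads $c=b-a$, which is (ii).
\end{proof}

Let $\iota\colon\C^\simeq\to K$ be the usual map from objects to K-theory.

\begin{theorem}\label{thm:model}
For every smooth stack $X$, the natural maps
\[
M(X)\xrightarrow{\ \Sing\iota\ }\Sing K(X)\longleftarrow K(X)
\]
are equivalences.
\end{theorem}

\begin{proof}
The second map is an equivalence by Theorem \ref{thm:input}(i). For the first,
consider the simplicial space
\[
W_q=\Sing\bigl((S_q\C)^\simeq\bigr)(X),\qquad\text{with } W_0\simeq*,\quad W_1=M(X).
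\]
A string $E_1\to\dots\to E_q$ consists of $q-1$ arrows with matching ends, and no
further data. Let $u\colon(S_q\C)^\simeq\to(\C^\simeq)^q$ forget the arrows, and let
$z\colon(\C^\simeq)^q\to(S_q\C)^\simeq$ join given objects by zero arrows. Then
$uz=\id$, and multiplying every arrow by $t$ is an $\A^1$-homotopy from $zu$ to the
identity. So $z$ induces an equivalence $M(X)^q\to W_q$.

The Segal map $W_q\to W_1^q$ sends a string to $(E_1,E_2/E_1,\dots,E_q/E_{q-1})$. The
cofibre of the zero map $E_{i-1}\to E_i$ is $E_i\oplus\Sigma E_{i-1}$. By
Lemma \ref{lem:cone}(i), the composite of $z$ with the Segal map is therefore
\[
(x_1,\dots,x_q)\longmapsto(x_1,\ x_2-x_1,\ \dots,\ x_q-x_{q-1}),
\]
which is an equivalence. Hence all the Segal maps are equivalences. The resulting
multiplication on $W_1$ sends $(x_1,x_2-x_1)$ to $x_2$. It is thus the addition of
$M(X)$, and has a homotopy inverse. By Segal's theorem \cite[Proposition 1.5]{Seg},
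the canonical map $W_1\to\Omega|W_\bullet|$ is an equivalence.

Put $B=|(S_\bullet\C)^\simeq|$. This is a presheaf of connected spaces, and
$\Omega B\simeq K$ by Lemma \ref{lem:conn}. So $B$ is $\A^1$-invariant, by
Theorem \ref{thm:input}(i). Interchanging the two realizations gives
$|W_\bullet|=\Sing B(X)$, and the equivalence just obtained is the composite
\[
M(X)\xrightarrow{\ \Sing\iota\ }\Sing(\Omega B)(X)\longrightarrow\Omega\Sing B(X).
\]
The last arrow is an equivalence, since the maps from $\Omega B(X)$ to its source and
its target both are. Hence $\Sing\iota$ is an equivalence.
\end{proof}

From now on we identify $M(X)$ with $K(X)$. The identification is natural in $X$ and
takes a connective complex $E$ to its class $[E]$. It commutes with direct sum and
with tensoring by a fixed $E\in\C(X)$, since these operations are induced by functors
that preserve finite colimits on all the $\C(X\times\Delta^n)$.

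\section{\bf Lambda operations: the pre-$\lambda$-ring structure}

Each family $F$ as in \S\ref{sec:derived} gives a map of presheaves
$LF\colon(\C^\simeq)^r\to\C^\simeq$. Applying $\Sing$, we get a map
\[
F_*\colon K(X)^r\to K(X),
\]
natural in $X$. We define the product to be $\otimes_*$, the unit to be
$[\mathcal O_X]$, and $\lambda^k$ to be $\Lambda^k_*$.

\begin{proposition}\label{prop:pre}
For every space $T$ and smooth stack $X$, these maps make $[T,K(X)]$ a
pre-$\lambda$-ring, naturally in $T$ and $X$, and $\lambda^k1=0$ for $k>1$.
\end{proposition}

\begin{proof}
By (D1), every natural isomorphism between expressions in $\oplus$, $\otimes$ and the
$\Lambda^k$ gives an identity in $[T,K(X)]$. The associativity, commutativity, unit
and distributivity isomorphisms make it a commutative semiring. It is a ring by
Lemma \ref{lem:cone}(i). The other assertions come from
\[
\Lambda^0V=A,\qquad\Lambda^1V=V,\qquad
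\Lambda^k(V\oplus W)\cong\bigoplus_{i+j=k}\Lambda^iV\otimes\Lambda^jW,\qquad
\Lambda^kA=0\quad(k>1).\qedhere
\]
\end{proof}

By construction $\lambda^k[E]=[L\Lambda^kE]$ for connective $E$. Every element of
$\pi_0K(X)=\pi_0M(X)$ has the form $[E]$ with $E$ connective, and multiplication by
$[E]$ is the map induced by $E\otimes-$. So the ring structure on $\pi_0K(X)$ and its
action on $\pi_nK(X)$ are the usual ones.

\begin{remark}
The operations are the only natural ones that extend the derived exterior powers.
Indeed, let $\theta\colon K\to K$ be a map of presheaves with
$\theta\circ\iota\simeq\iota\circ L\Lambda^k$. Applying $\Sing$ and
Theorem \ref{thm:model} gives $\theta\simeq\lambda^k$.
\end{remark}

\section{\bf The $\lambda$-ring structure}

\begin{definition}
A \emph{polynomial functor} $F$ of degree $d\ge1$ consists of finitely generated
abelian groups $F(n)$, $n\ge0$, and $A$-linear maps
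\[
F(g)\colon F(n)\otimes A\to F(m)\otimes A
\]
for all $m\times n$ matrices $g$ over all commutative rings $A$. These maps must
commute with change of rings, preserve products and identity matrices, and satisfy
$F(ag)=a^dF(g)$ for $a\in A$. Polynomial functors of degree $d$ form an abelian
category $\Pol_d$ (see the appendix). We write $\Pol_d^{\tf}$ for the exact
subcategory where all the $F(n)$ are torsion free. The \emph{character} of $F$ is the
trace of $F(\diag(\xi_1,\dots,\xi_d))$ on $F(d)\otimes\mathbb Q[\xi_1,\dots,\xi_d]$.
\end{definition}

The next result is \cite[Theorem 8.5]{HKT} in a fixed degree. A proof is given in the
appendix.

\begin{proposition}\label{prop:char}
An element of the Grothendieck group $K_0(\Pol_d^{\tf})$ is determined by its
character.
\end{proposition}

\begin{proposition}\label{prop:comp}
The identity \eqref{eq:comp} holds in $[T,K(X)]$.
\end{proposition}

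\begin{proof}
Put $d=kl$. A functor $F\in\Pol_d^{\tf}$ is defined on free modules of finite rank
over every ring $A$, and extends to $\bP(A)$ by splitting idempotents. This gives a
family as in \S\ref{sec:derived}, of degree at most $d$. A short exact sequence
$0\to F'\to F\to F''\to0$ in $\Pol_d^{\tf}$ gives an exact sequence of families,
because the groups $F''(n)$ are free. By (D2) and Lemma \ref{lem:cone}(ii), we have
$F_*=F'_*+F''_*$. So for each $x\in[T,K(X)]$ there is a homomorphism
\[
K_0(\Pol_d^{\tf})\longrightarrow[T,K(X)],\qquad [F]\longmapsto F_*(x).
\]
For a partition $\nu$ of $d$, put
$\Lambda^\nu=\Lambda^{\nu_1}\otimes\Lambda^{\nu_2}\otimes\cdots$. Its character is
$e_\nu=e_{\nu_1}e_{\nu_2}\cdots$. By the definition of $P_{k,l}$, the character of
$\Lambda^k\circ\Lambda^l$ is $P_{k,l}(e_1,\dots,e_d)$, which we write as
$\sum_\nu n_\nu e_\nu$. Proposition \ref{prop:char} gives
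$[\Lambda^k\circ\Lambda^l]=\sum_\nu n_\nu[\Lambda^\nu]$. By (D1), the homomorphism
above sends this equation to \eqref{eq:comp}.
\end{proof}

\begin{lemma}[K\"ock--Turner \cite{KT}]\label{lem:KT}
In a pre-$\lambda$-ring, \eqref{eq:comp} implies \eqref{eq:prod}.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the map $x\mapsto\lambda_t(x)=\sum_k\lambda^k(x)t^k$ turns sums
into products, and $xy=\lambda^2(x+y)-\lambda^2x-\lambda^2y$. Hence
\[
\lambda_t(xy)=\frac{\lambda_t(\lambda^2(x+y))}{\lambda_t(\lambda^2x)\,\lambda_t(\lambda^2y)}.
\]
Expand the right side by \eqref{eq:comp} and then \eqref{eq:sum}. The coefficient of
$t^k$ becomes an integer polynomial $Q_k$ in the $\lambda^ix$ and $\lambda^jy$, which
does not depend on the ring. To identify it, substitute $e_i(\xi)$ for $\lambda^ix$
and $e_j(\eta)$ for $\lambda^jy$. The numerator becomes the product of
$1+\zeta\zeta't$ over all unordered pairs of distinct variables $\zeta,\zeta'$. The
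denominator becomes the product over the pairs that lie among the $\xi$'s or among the
$\eta$'s. The quotient is $\prod_{i,j}(1+\xi_i\eta_jt)$, so $Q_k=P_k$.
\end{proof}

Propositions \ref{prop:pre} and \ref{prop:comp} and Lemma \ref{lem:KT} together give
the following.

\begin{corollary}\label{cor:lambda}
For every space $T$ and smooth stack $X$, the set $[T,K(X)]$ is a $\lambda$-ring,
naturally in $T$ and $X$. \qed
\end{corollary}

\section{\bf K-theory with supports: proof of Theorem \ref{mainthm}}

Taking $T$ to be a point in Corollary \ref{cor:lambda} proves (i) and all the
assertions about $\pi_0K(X)$. It remains to treat $\pi_nK_Z(X)$.

Put $U=X-Z$, and let $Y=X\cup_UX$ be obtained by gluing two copies of $X$ along $U$.
Let $j\colon X\to Y$ be the inclusion of the first copy and $p\colon Y\to X$ the
folding map, so that $pj=\id$. The stack $Y$ is again smooth and finitely presented
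over $S$. It need not inherit the resolution property from $X$, but
Corollary \ref{cor:lambda} does not require it.

By Zariski descent, $\Perf(Y)=\Perf(X)\times_{\Perf(U)}\Perf(X)$. So the functor
$\epsilon\colon E\mapsto(0,E)$ identifies $\Perf_Z(X)$ with the perfect complexes on
$Y$ supported on the closed complement of $j(X)$. By Theorem \ref{thm:input}(ii),
\[
K_Z(X)\xrightarrow{\ \epsilon\ }K(Y)\xrightarrow{\ j^*\ }K(X)
\]
is a fibre sequence, and it is split by $p^*$. Therefore, for all $n\ge0$,
\begin{equation}\label{eq:ker}
\pi_nK_Z(X)=\ker\bigl(j^*\colon\pi_nK(Y)\to\pi_nK(X)\bigr).
\end{equation}

Fix $n\ge0$ and consider the $\lambda$-ring $R=[S^n,K(Y)]$. As $K(Y)$ is a grouplike
H-space, $\pi_nK(Y)$ is the kernel of the map $R\to\pi_0K(Y)$ given by evaluation at
the base point. By \eqref{eq:ker}, the group $I=\pi_nK_Z(X)$ is the intersection of
the kernels of the two maps of $\lambda$-rings
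\[
R\to\pi_0K(Y),\qquad j^*\colon R\to[S^n,K(X)].
\]
Hence $I$ is an ideal of $R$, stable under $\lambda^k$ for $k\ge1$.

Next map $\pi_0K(X)$ to $R$ by $p^*$, regarding points of $K(Y)$ as constant maps.
This is a map of $\lambda$-rings. Evaluation at the base point followed by $j^*$ is a
left inverse that vanishes on $I$. So $\pi_0K(X)\oplus I$ is a subring of $R$. By
\eqref{eq:sum} it is stable under the $\lambda^k$, and its product and operations are
those of \eqref{eq:alg}. It inherits the identities of $R$. Thus $\pi_nK_Z(X)$ is a
$\lambda$-algebra, and in particular a pre-$\lambda$-algebra, over $\pi_0K(X)$.

We check the remaining assertions of (ii). The module structure is the usual one,
because $p^*D\otimes\epsilon E=\epsilon(D\otimes E)$ for $D\in\Perf(X)$. The functor
$\epsilon$ also commutes with $\otimes$, and with $L\Lambda^k$ for $k\geq1$. This
gives the description for $n=0$.

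For $n>0$ and $k\ge1$, the operation $\lambda^k$ on $\pi_nK(Y)$ is induced by a
self-map of $K(Y)$ that fixes the base point, so it is a homomorphism. Products in $I$
then vanish, since $xy=\lambda^2(x+y)-\lambda^2x-\lambda^2y$.

Finally, a map $f\colon\tilde X\to X$ induces a map $\tilde Y\to Y$ between the
doubles along $\tilde Z$ and $Z$, compatible with $j$, $p$ and $\epsilon$. The
resulting map of $\lambda$-rings $[S^n,K(Y)]\to[S^n,K(\tilde Y)]$ restricts to
\[
f^*\oplus f^*\colon\pi_0K(X)\oplus\pi_nK_Z(X)\longrightarrow
\pi_0K(\tilde X)\oplus\pi_nK_{\tilde Z}(\tilde X).
\]
This completes the proof of Theorem \ref{mainthm}. \qed

\section{\bf Appendix: The Grothendieck group of polynomial functors}

We prove Proposition \ref{prop:char} by the classical highest weight argument, carried
out directly over $\Z$.

\subsection{Coefficients and weights}
Let $F\in\Pol_d$, and let $x=(x_{ij})$ be an $m\times n$ matrix of indeterminates.
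Write $F(x)=\sum_\alpha x^\alpha c_\alpha$, where $x^\alpha$ runs over the monomials
of degree $d$ and $c_\alpha\colon F(n)\to F(m)$. These \emph{coefficient maps}
determine $F$. Morphisms are the families of homomorphisms that commute with them, so
kernels and cokernels are computed for each $n$ separately. The identity
$F(x)F(y)=F(xy)$ expresses a composite of coefficient maps as an integral combination
of coefficient maps. So the subfunctor $\langle B\rangle$ generated by a subgroup
$B\subseteq F(d)$ is spanned by the elements $c_\alpha v$ with $v\in B$.

The coefficients of $F(\diag(\xi_1,\dots,\xi_n))$ are orthogonal idempotents with sum
$1$. They split $F(n)$ into \emph{weight spaces} $F_\nu$, indexed by the $\nu\in\N^n$
with sum $d$. Each $F\mapsto F_\nu$ is exact. Let $\nu^+\in\N^d$ be the partition
obtained by sorting the nonzero entries of $\nu$ and padding with zeros. The partial
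permutation matrix that does the sorting, and its transpose, give inverse isomorphisms
$F_\nu\cong F_{\nu^+}$. Hence $F$ is generated by $F(d)$.

Order $\N^d$ lexicographically. For $F\ne0$, the \emph{highest weight} of $F$ is the
largest $\mu\in\N^d$ with $F_\mu\ne0$. It is a partition, since $\mu^+\ge\mu$.

\begin{lemma}\label{lem:hw}
Let $F$ have highest weight $\mu$, and let $B\subseteq F_\mu$ be a subgroup. Then
$\langle B\rangle_\mu=B$.
\end{lemma}

\begin{proof}
Let $\pi\colon F(d)\to F_\mu$ be the projection. Let $x$ be the generic $d\times d$
matrix, with leading principal minors $D_1,\dots,D_d$, and put $\mu_{d+1}=0$. We claim
that
\begin{equation}\label{eq:cell}
\pi F(x)v=\prod_iD_i^{\mu_i-\mu_{i+1}}\cdot v\qquad\text{for all }v\in F_\mu .
\end{equation}
This shows that each $\pi c_\alpha v$ is an integer multiple of $v$, which proves the
lemma.

For every integer $m$, the $D_i$ are non-zero-divisors in $(\Z/m)[x_{ij}]$, because
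their leading coefficients are $\pm1$. As $F_\mu$ is a sum of cyclic groups, we may
check \eqref{eq:cell} after inverting the $D_i$. Then $x=l\delta u$, with $l$ lower
unitriangular, $u$ upper unitriangular and
$\delta=\diag(D_1,D_2/D_1,\dots,D_d/D_{d-1})$.

For an elementary matrix, write $F(1+bE_{ij})=\id+\sum_{r\ge1}b^ra_r$. Conjugating by
an invertible diagonal matrix shows that $a_r$ raises the $i$-th entry of a weight by
$r$ and lowers the $j$-th entry by $r$. Thus $a_r$ strictly raises weights if $i<j$,
and strictly lowers them if $i>j$. The matrices $u$ and $l$ are products of elementary
matrices of these two kinds. Hence $F(u)v=v$ and $\pi F(l)v=v$. Since $F(\delta)$
multiplies $v$ by $\prod_iD_i^{\mu_i-\mu_{i+1}}$, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:char}}
We first allow torsion. Let $\Gamma(n)$ be the dual of the group of integral forms of
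degree $d$ on $n\times d$ matrices, with basis $\{\gamma_\alpha\}$ dual to the
monomials. Left multiplication of matrices makes $\Gamma$ an object of $\Pol_d^{\tf}$.
Each $v\in F(d)$ defines a morphism $\Gamma\to F$ by $\gamma_\alpha\mapsto c_\alpha v$.
Since $F(d)$ generates $F$, there is a surjection $\Gamma^{\oplus r}\to F$, and its
kernel is torsion free. The resolution theorem \cite[\S4]{Q} gives
$K_0(\Pol_d^{\tf})\cong K_0(\Pol_d)$.

The characters $e_\nu$ of the $\Lambda^\nu$, for $\nu$ a partition of $d$, are
linearly independent. So it suffices to show that every class $[F]\in K_0(\Pol_d)$
lies in the span $H$ of the $[\Lambda^\nu]$. We argue by induction on the highest
weight $\mu$ of $F$.

Let $\mu'$ be the conjugate partition. The leading term of $e_{\mu'}$ is $\xi^\mu$, so
$\Lambda^{\mu'}$ has highest weight $\mu$, with weight space $\Z$. Therefore
$G=\Lambda^{\mu'}\otimes_\Z F_\mu$ has highest weight $\mu$, and $G_\mu=F_\mu$. A
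finite free resolution of the group $F_\mu$ shows that $[G]\in H$.

Let $B\subseteq F_\mu\oplus G_\mu$ be the diagonal, and form the subfunctor
$\langle B\rangle$ of $F\oplus G$. By Lemma \ref{lem:hw}, the projections
$\langle B\rangle\to F$ and $\langle B\rangle\to G$ are isomorphisms on the weight
spaces of weight $\mu$. Their kernels and cokernels are thus zero or have smaller
highest weight, and so have classes in $H$. It follows that
$[F]\equiv[\langle B\rangle]\equiv[G]\equiv0$ modulo $H$. \qed

\end{document}
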